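# Unconditional flocking and sharp rates for alignment dynamics in a convex external potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Cucker–Smale alignment in an external potential with $aI\le\nabla^2U\le AI$. We prove that positions and velocities flock in $L^2$ for every positive nonincreasing Lipschitz kernel $\phi$ and all data of finite energy. No condition on the tail or the size of $\phi$ is needed. For bounded data and tails as thin as $r^{-4}$, the fluctuations are $o(1/t)$ if $\phi(0)>\sqrt A-\sqrt a$. They decay exponentially in $L^\infty$ if $\phi>\sqrt A-\sqrt a$ everywhere. Examples in dimension $d\ge4$ show that the threshold and the rate $o(1/t)$ are optimal.

## 1. Introduction

### 1.1 Setting

Let $(\Omega,\mu)$ be a probability space of agents, moving in $\mathbb R^d$ according to
$$
\dot x_\alpha=v_\alpha,\qquad \dot v_\alpha=f_\alpha-\nabla U(x_\alpha),\qquad f_\alpha=\int\phi(|x_\alpha-x_\beta|)(v_\beta-v_\alpha)\,d\mu(\beta).\tag{1}
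$$
We assume throughout that:

- $U\in C^2$ and $aI\le\nabla^2U\le AI$ with $0<a\le A$, normalized so that $\min U=U(0)=0$;
- $\phi:[0,\infty)\to(0,\infty)$ is nonincreasing and Lipschitz with constant $L$.

A *solution* is measurable in $\alpha$, is $C^1$ in $t\ge0$, and satisfies $\int\sup_{t\le T}(|x_\alpha|^2+|v_\alpha|^2)\,d\mu<\infty$ for every $T$. This covers finite systems of agents and Lagrangian solutions of the kinetic equation. With $\mu=\rho_0\,dx$, it also covers global smooth finite-energy solutions of the hydrodynamic system
$$
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u=\int\phi(|x-y|)(u(y)-u(x))\rho(y)\,dy-\nabla U .
$$
For total mass $m_0\ne1$, replace $\phi$ by $m_0\phi$. Bounded data give a unique global solution of (1) by Picard iteration.

Let $(x_c,v_c)=\int(x_\alpha,v_\alpha)\,d\mu$, and put
$$
\zeta_\alpha=(x_\alpha-x_c,\,v_\alpha-v_c),\qquad V(t)=\int|\zeta_\alpha|^2d\mu,\qquad \Delta(t)=\sup_{\alpha,\beta}|\zeta_\alpha-\zeta_\beta|,
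$$
$$
K=\phi(0),\qquad K_*=\sqrt A-\sqrt a .
$$

### 1.2 Previous results

Shu and Tadmor [1] proved the following for smooth hydrodynamic solutions with compactly supported density.

1. If $\limsup_{r\to\infty}r\phi(r)=\infty$ and $K>A/\sqrt a$, then $V(t)=O(t^{-1/2})$.
2. If $\phi$ is constant and $K>A/\sqrt a$, then $V$ decays exponentially.
3. If $a=A$ and $\int^\infty r\phi(r)\,dr=\infty$, then $\Delta$ decays exponentially.

For general convex $U$ they left open the precise stability condition, flocking in $L^\infty$, and the case of thinner tails. To my knowledge, items 1 and 2 are still the best results for general convex external potentials.

Later work treats *pairwise* potentials, which overlap with (1) only in the quadratic case. Carrillo, Choi, Koo and Tse [2] prove exponential $L^2$ decay when $\inf\phi>0$, and remove all tail conditions for classical solutions in one dimension. Ha and Wang [3] treat noncompact kinetic data that have higher moments, for tails no thinner than $r^{-2}$. Shvydkoy [4] treats local kernels for generic two-agent systems under quadratic confinement.

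### 1.3 New results

**Theorem 1 (unconditional flocking).** Every solution satisfies $V(t)\to0$, and $\zeta_\alpha(t)\to0$ for $\mu$-almost every $\alpha$.

For rates we use the tail condition
$$
\limsup_{r\to\infty}r^4\phi(r)>0.\tag{T}
$$
It is strictly weaker than each tail condition in items 1 and 3.

**Theorem 2 (rates).** Assume (T) and $\sup_\alpha|(x_\alpha,v_\alpha)(0)|\le R_0$. There are $C,\lambda>0$, depending only on $a,A,\phi,R_0$, such that:

- **(a)** $\sup_{\alpha,t}|(x_\alpha,v_\alpha)(t)|\le C$ and $\int_0^\infty V\,dt\le C$.
- **(b)** If $K>K_*$, then $V(t)\le \dfrac{CV(0)}{1+tV(0)}$ and $tV(t)\to0$.
- **(c)** If $\phi(r)>K_*$ for all $r$, then $\Delta(t)\le Ce^{-\lambda t}\Delta(0)$.

Since $K_*<A/\sqrt a$, part (b) improves the tail condition, the stability condition and the rate in item 1. Part (c) improves items 2 and 3; its hypothesis is automatic when $a=A$. For $\phi=K(1+r^2)^{-\gamma}$, the ranges $\gamma<1/2$ in item 1 and $\gamma\le1$ in item 3 both become $\gamma\le2$. Theorem 1 covers every $\gamma\ge0$.

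**Theorem 3 (sharpness).** Let $d\ge4$ and $0<a<A$. Let $\varpi(t)>0$ be any function tending to $0$ as $t\to\infty$.

- **(a)** Suppose $\phi$ is smooth and $K<K_*$. There are a smooth $U$ with $aI\le\nabla^2U\le AI$ and a solution with two agents of equal mass, defined for all $t\in\mathbb R$, such that
$$\lim_{t\to-\infty}V(t)=0,\qquad\limsup_{t\to\infty}V(t)/\varpi(t)=\infty .$$
- **(b)** Suppose (T) holds and $K>K_*>\inf\phi$. There are a smooth $U$ with $aI\le\nabla^2U\le AI$ and a solution with bounded data, consisting of countably many agents of positive mass, such that
$$\limsup_{t\to\infty}tV(t)/\varpi(t)=\infty,\qquad\limsup_{t\to\infty}\Delta(t)>0 .$$

Thus below $K_*$ arbitrarily small fluctuations can grow to a fixed size, and flocking holds with no rate. Part (b) applies to $\phi=K(1+r^2)^{-1/4}$ with $K$ arbitrarily large. So the hypotheses on $U$ and $\phi$ in item 1 do not imply $L^\infty$ flocking for (1).

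Theorems 1 and 2 hold in every dimension and apply to smooth hydrodynamic solutions. The examples in Theorem 3 are atomic. I do not claim sharpness among smooth hydrodynamic solutions or for $d\le3$, and the borderline cases of equality with $K_*$ are not settled.

**Sources of the ideas.** Hypocoercive cross terms, and the splitting into a cluster and light outliers, are used in [1]. The constant $\sqrt A-\sqrt a$ is Monmarché's sharp friction threshold for contraction of Langevin dynamics in a quadratic norm [5]. The primitive $\int s\phi(s)\,ds$ is used as a corrector in [3]. The examples use the classical instability of a rotating anisotropic oscillator and Ważewski's topological method. The main new tools are a kernel-weighted virial inequality for each agent, the tail estimate it implies, and a truncated Lyapunov functional.

## 2. Proof of Theorem 1

In Sections 2–4 we drop labels, and a prime denotes evaluation at a second agent, integrated against $d\mu'$. Write
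$$
z=x-x',\qquad w=v-v',\qquad Z=(z,w),\qquad \phi=\phi(|z|).
$$
Then $2V=\iint|Z|^2$, and
$$
\dot z=w,\qquad \dot w=f-f'-Hz,\qquad H=\int_0^1\nabla^2U(x'+sz)\,ds .\tag{2}
$$
Since $\int f\,d\mu=0$, equation (1) gives $|\dot\zeta|\le C(|\zeta|+\sqrt V)$ with $C=C(K,A)$. Hence $|\dot V|\le CV$, and
$$
V(t)\le C\int_t^{t+1}V(s)\,ds.\tag{3}
$$

Set $k=\frac12|v|^2$ and $h=1+k+U(x)$, and fix $E\ge\int h(0)\,d\mu$. In this section constants depend only on $a,A,K,E$. From $U\ge\frac a2|x|^2$ and $|\nabla U|\le A|x|$ we get
$$
|Z|^2\le C(h+h'),\qquad|\sqrt h-\sqrt{h'}|\le C|Z|.\tag{4}
$$
The energy of one agent satisfies
$$
\dot h=v\cdot f=-\tfrac12\int\phi|w|^2d\mu'+\int\phi\,(k'-k)\,d\mu'.\tag{5}
$$
Let $\mathcal D(t)=\iint\phi|w|^2$. Integrating (5) gives $\int h\,d\mu\le E$ and $\int_0^\infty\mathcal D\,dt\le2E$.

For each agent define
$$
b=\int\phi\,z\cdot w\,d\mu',\qquad D=\int\phi|Z|^2d\mu'.
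$$
Then $2|b|\le D\le Ch$ and $|f|^2\le K\int\phi|w|^2d\mu'$. In particular $|\dot h|\le Ch$.

**Lemma 4.** There are $\varepsilon,c_0,C_0>0$ such that $\varepsilon|b|\le h/4$ and, for almost every $t$,
$$
\frac d{dt}(h+\varepsilon b)\le-c_0D+\int\phi\,(k'-k)\,d\mu'+C_0\mathcal D.\tag{6}
$$

*Proof.* The kernel is nonincreasing and $z\cdot w=\frac12\frac d{dt}|z|^2$. Therefore
$$
\Big(\frac d{dt}\phi(|z|)\Big)\,z\cdot w\le0\quad\text{for a.e. }t.
$$
Dropping this term, and using (2) and Young's inequality, we get
$$
\frac d{dt}(\phi\,z\cdot w)\le\phi\Big(|w|^2-\frac a2|z|^2+\frac{|f|^2+|f'|^2}a\Big).
$$
All terms of the derivative except the dropped one are bounded by $C(h+h')$. The dropped term has a sign, so by Tonelli's theorem it is also integrable in $d\mu'\,dt$ on bounded time intervals. Thus $b$ is locally absolutely continuous, and
$$
\dot b\le\Big(1+\frac{K^2}a\Big)\int\phi|w|^2d\mu'-\frac a2\int\phi|z|^2d\mu'+\frac{K^2}a\mathcal D.
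$$
Add a small multiple of this inequality to (5). ∎

The middle term of (6) has mean zero. Hence
$$
\int_0^\infty\!\!\iint\phi|Z|^2\,d\mu\,d\mu'\,dt\le C.\tag{7}
$$
The next lemma shows that energy cannot escape to infinity, whatever the tail of $\phi$.

**Lemma 5.** There is $p\in(0,1]$ such that, for all $R\ge1$,
$$
\sup_t\int_{\{h>R\}}h\,d\mu\le5\int h(0)\min\{1,(h(0)/R)^p\}\,d\mu+CR^{-p}.
$$

*Proof.* Let $g(h)=\min\{1,(h/R)^p\}$, $G(h)=\int_0^hg$, and $Y=G(h)+\varepsilon g(h)b$. Since $\frac12hg\le G\le hg$, we have $\frac14hg\le Y\le\frac54hg$. Also $|\dot g|\le pg|\dot h|/h\le Cpg$. So (6) gives
$$
\dot Y\le-(c_0-Cp)gD+g\int\phi\,(k'-k)\,d\mu'+C_0g\mathcal D.
$$
By antisymmetry,
$$
\iint g\,\phi\,(k'-k)=\iint_{\{h>h'\}}\phi\,(g-g')(k'-k).
$$
For $h>h'$, (4) gives
$$
0\le g-g'\le g\big(1-(h'/h)^p\big)\le pg\log\frac h{h'}\le2pg\,\frac{\sqrt h-\sqrt{h'}}{\sqrt{h'}}\le\frac{Cpg|Z|}{\sqrt{h'}}.
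$$
Moreover $k'-k\le|v'||w|\le\sqrt{2h'}\,|Z|$. The double integral is therefore at most $Cp\int gD\,d\mu$.

Fix $p$ small, independently of $R$, so that this is absorbed. By Jensen's inequality $\int g\,d\mu\le(E/R)^p$. Hence
$$
\int Y(t)\,d\mu\le\int Y(0)\,d\mu+2EC_0(E/R)^p,
$$
which proves the lemma. ∎

*Proof of Theorem 1.* By dominated convergence, the bound in Lemma 5 tends to $0$ as $R\to\infty$. By (4), it follows that
$$
\tau(M):=\sup_t\iint_{\{|z|>M\}}|Z|^2\longrightarrow0\qquad(M\to\infty).
$$
We have $2V\le\phi(M)^{-1}\iint\phi|Z|^2+\tau(M)$. So (3) and (7) give $\limsup_{t\to\infty}V\le C\tau(M)$ for every $M$, and $V\to0$.

For almost every agent, $\int_0^\infty D\,dt<\infty$ by (7), and $\liminf|\zeta|=0$ by Fatou's lemma. Suppose such an agent has $\limsup|\zeta|>2\delta>0$. Then $|\zeta|$ crosses $[\delta,2\delta]$ infinitely often. By the bound on $\dot\zeta$, the duration of each crossing is bounded below.

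For large $t$, at least half of the mass has $|\zeta'|\le\delta/2$. Hence $D\ge\phi(3\delta)\delta^2/8$ during all late crossings. This contradicts $\int_0^\infty D\,dt<\infty$. ∎

## 3. Confinement: proof of Theorem 2(a)

Constants now depend on $a,A,\phi,R_0$. Put
$$
q=h+\varepsilon b+C_0\int_t^\infty\mathcal D\,ds .
$$
Then $\frac34h\le q\le Ch$, and
$$
\dot q\le-c_0D+\int\phi\,(k'-k)\,d\mu'.\tag{8}
$$
On bounded time intervals the trajectories are bounded uniformly in $\alpha$, so $\sup_\alpha q_\alpha$ is continuous.

Take $R$ large, in particular $R>1+\sup_\alpha q_\alpha(0)$. Let $T\le\infty$ be the first time at which $\sup_\alpha q_\alpha=R$. We show that $T=\infty$ for some $R$ depending only on $a,A,\phi,R_0$. This gives the uniform bound, and then (7) gives $\int_0^\infty V\le C$.

On $[0,T)$ we have $|Z|\le r:=C_1\sqrt R$, for a fixed constant $C_1$. Let $\Lambda=\max_{s\le r}s\phi(s)\ge\phi(1)$. Then $|b|\le\Lambda r$, so
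$$
(q-q')+(k'-k)=U(x)-U(x')+\varepsilon(b-b')\le Cr(|z|+\Lambda).\tag{9}
$$

**Damping by the bulk.** For every $\sigma>0$ there are $\delta=\delta(\sigma)>0$ and $c>0$ such that, for large $R$,
$$
q\ge\sigma R\quad\Longrightarrow\quad-c_0D+\int_{\{h'\le\delta R\}}\phi\,k'\,d\mu'\le-c\,r^2\phi(r).\tag{10}
$$
Indeed, for small $\delta$, (4) gives $|Z|^2\ge c_\sigma R$ on $\{h'\le\delta R\}$, with $c_\sigma$ independent of $\delta$. After decreasing $\delta$, we have $k'\le\delta R\le\frac{c_0}2|Z|^2$ on this set. So the left side of (10) is at most $-\frac{c_0}2D$. The set has mass at least $1/2$ for large $R$, so $D\ge\frac12c_\sigma R\,\phi(r)$.

**A barrier.** Let $\delta_1=\delta(1/2)$ and $M=\sup_{t<T}\mu\{h>\delta_1R\}$. If $q\ge R-1$, then $q'-q\le1$, and (9) gives $\phi\,(k'-k)\le C\Lambda r$. By (8) and (10),
$$
\dot q\le-c\,r^2\phi(r)+C\Lambda rM .
$$
If the right side is negative, no agent can pass the level $R-1$, and so $T=\infty$. It therefore suffices to prove that
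$$
M=o\big(r\phi(r)/\Lambda\big)\quad\text{along some sequence }r\to\infty,\tag{11}
$$
uniformly in the data.

**Case 1: $s^2\phi(s)$ is unbounded.** Choose $r\to\infty$ with $r^2\phi(r)=\max_{s\le r}s^2\phi(s)\ge K$. Then $\Lambda\le r^2\phi(r)$, so $r\phi(r)/\Lambda\ge1/r$. Chebyshev's inequality gives $M\le Cr^{-2}$, which proves (11).

**Case 2: $s^2\phi(s)$ is bounded.** Then $\Lambda\le C$. By (T), choose $r\to\infty$ with $r^4\phi(r)\ge c$. We need $M=o(r^{-3})$.

Fix a nonincreasing Lipschitz function $\vartheta$ that equals $1$ on $[0,\delta_1/4]$ and $0$ on $[\delta_1/2,\infty)$. With $p$ from Lemma 5, now put
$$
g(q)=\exp\big(-r^p\vartheta(q/R)\big),\qquad G(q)=\int_0^qg .
$$
By (8),
$$
\frac d{dt}\int G(q)\,d\mu\le-c_0\int gD\,d\mu+\iint_{\{q>q'\}}\phi\,(g-g')(k'-k).
$$
Only pairs with $q>\delta_1R/4$ and $k'>k$ contribute positively to the last integral. Let $\delta_2=\delta(\delta_1/4)$.

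For such pairs with $h'\le\delta_2R$, bound the integrand by $g\phi k'$ and use (10). For the others, (9) gives
$$
\phi\,(g-g')(k'-k)\le Cr^{p-2}g\,\phi\,(q-q')(k'-k)\le Cr^pg\,\phi\,(1+|z|)^2\le Cr^pg .
$$
The data are bounded, so Lemma 5 gives $\mu\{h>\delta_2R\}\le Cr^{-2-2p}$. Therefore, for large $r$ in our sequence,
$$
\frac d{dt}\int G(q)\,d\mu\le\big(-c\,r^2\phi(r)+Cr^{-2-p}\big)\int_{\{q>\delta_1R/4\}}g\,d\mu\le0 .
$$
Initially $\int G(q)\,d\mu\le C\exp(-r^p)$. If $h>\delta_1R$, then $q\ge\frac34\delta_1R$ and $G(q)\ge\delta_1R/4\ge1$. Hence $M\le C\exp(-r^p)$, which proves (11). ∎

## 4. Rates: proof of Theorem 2(b) and (c)

Let $\omega=(aA)^{1/4}$. On $[a,A]$, the function $(s-\omega^2)/\sqrt s$ increases from $-K_*$ to $K_*$. Hence every symmetric matrix $H$ with $aI\le H\le AI$ satisfies
$$
|w\cdot(\omega^2-H)z|\le K_*|w|\,|H^{1/2}z|\le\tfrac12K_*\big(|w|^2+z\cdot Hz\big).\tag{12}
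$$
Define the positive definite form
$$
F(Z)=\tfrac12|w|^2+\tfrac K2z\cdot w+\big(\tfrac{K^2}4+\tfrac{\omega^2}2\big)|z|^2 .
$$

**Lemma 6.** If $K>K_*$, there are $\lambda,C,\theta>0$, depending only on $a,A,K,L$, such that every pair of agents satisfies
$$
\dot F\le\big(-4\lambda+C(|\zeta|+|\zeta'|+\sqrt V)\big)F,
$$
and $\dot F\le-2\lambda F$ whenever $|\zeta|,|\zeta'|,\sqrt V\le\theta$.

*Proof.* Write $f-f'=-Kw+\varrho$. Integrating over a third agent,
$$
\varrho=w\int\big(K-\phi(|x-x''|)\big)d\mu''+\int\big(\phi(|x-x''|)-\phi(|x'-x''|)\big)(v''-v')\,d\mu''.
$$
Thus $|\varrho|\le L|Z|(|\zeta|+|\zeta'|+2\sqrt V)$. By (2),
$$
\dot F=-\tfrac K2\big(|w|^2+z\cdot Hz\big)+w\cdot(\omega^2-H)z+\big(w+\tfrac K2z\big)\cdot\varrho .
$$
Now apply (12). ∎

*Proof of (b).* Choose $\theta_1>0$ so that $F(Z)\le\theta_1$ implies $|Z|\le\theta/2$. Set
$$
\mathcal W=\iint\min\{F(Z),\theta_1\}\,d\mu\,d\mu'.
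$$
By (a), $\mathcal W$ is comparable to $V$, and $\dot F\le CF$ for every pair. We claim that
$$
\dot{\mathcal W}\le CV^2.\tag{13}
$$
If $V>\theta^2$, this follows from $\dot{\mathcal W}\le C$.

Suppose $V\le\theta^2$. By Lemma 6, a pair with $F\le\theta_1$ and $\dot F>0$ has $\max(|\zeta|,|\zeta'|)>\theta$. Since $|Z|\le\theta/2$, *both* agents then have $|\zeta|>\theta/2$. Such pairs have product measure at most $(4V/\theta^2)^2$. This proves (13).

So $\dot{\mathcal W}\le CV\mathcal W$. Since $\int_0^\infty V\le C$, Gronwall's inequality gives $V(t)\le CV(s)$ for all $t\ge s$. Consequently
$$
V(t)\le CV(0),\qquad tV(t)\le C\int_{t/2}^tV(s)\,ds .
$$
The last integral is bounded and tends to $0$. This gives both assertions. ∎

For (c), and again in Section 6, we follow one agent relative to the centre of mass. Write $\zeta=(y,\eta)$ and $\bar H=\int_0^1\nabla^2U(x_c+sy)\,ds$. Then
$$
\dot y=\eta,\qquad\dot\eta=-\phi(|y|)\eta-\bar Hy+\varrho,\qquad|\varrho|\le(K+A+L|\eta|)\sqrt V.\tag{14}
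$$
Indeed,
$$
\varrho=\int\Big[\phi(|y-y'|)\eta'+\big(\phi(|y|)-\phi(|y-y'|)\big)\eta+\nabla U(x')-\nabla U(x_c)\Big]d\mu'.
$$

*Proof of (c).* By (a), $|\zeta|\le R_1$ for a constant $R_1$. Put $\kappa=\phi(R_1)>K_*$ and
$$
\tilde F=\tfrac12|\eta|^2+\tfrac\kappa2y\cdot\eta+\tfrac\kappa2\int_0^{|y|}s\phi(s)\,ds+\tfrac{\omega^2}2|y|^2 .
$$
Since $\kappa\le\phi\le K$ on $[0,R_1]$, $\tilde F$ is comparable to $|\zeta|^2$. By (14) and (12),
$$
\frac{d\tilde F}{dt}=-\big(\phi(|y|)-\tfrac\kappa2\big)|\eta|^2-\tfrac\kappa2y\cdot\bar Hy+\eta\cdot(\omega^2-\bar H)y+\big(\eta+\tfrac\kappa2y\big)\cdot\varrho\le-c\tilde F+CV .
$$
By (b), $V\le C/(1+t)$. So all agents have $|\zeta|\le\theta$ after a time $t_0=t_0(a,A,\phi,R_0)$. For every pair, Lemma 6 gives $\dot F\le CF$ before $t_0$ and $\dot F\le-2\lambda F$ afterwards. ∎

## 5. Below the threshold: proof of Theorem 3(a)

From now on primes denote derivatives. It suffices to take $d=4$. For $d>4$, add the harmonic potential of frequency $\omega$ in the remaining variables and set those variables to zero. We write $x=(X,\xi)\in\mathbb C^2$.

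### 5.1 A rotating potential

For $0<\kappa<K_*$, let
$$
B=\begin{pmatrix}\omega^2&-\kappa\omega\\-\kappa\omega&\omega^2+\kappa^2\end{pmatrix},
$$
acting on $\mathbb C=\mathbb R^2$. Its eigenvalues satisfy $b_-b_+=aA$ and $\sqrt{b_+}-\sqrt{b_-}=\kappa$. Hence $a<b_-<\omega^2<b_+<A$.

Fix a smooth $\psi$ with values in $[0,1]$, equal to $1$ on $[\frac12,3]$ and supported in $[\frac14,4]$. Fix a smooth $\chi_0$ with values in $[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For small $\epsilon>0$ let $\chi(\xi)=\chi_0(\epsilon\log(|\xi|/\epsilon))$. Then $\chi=1$ near $0$, $\chi$ is supported in $\{|\xi|\le\epsilon\}$, and
$$
|\xi||\nabla\chi|+|\xi|^2|\nabla^2\chi|\le C\epsilon .
$$
With $\hat\xi=\xi\bar X/|X|$, define
$$
U_\kappa(X,\xi)=\tfrac{\omega^2}2\big(|X|^2+|\xi|^2\big)+\tfrac12\psi(|X|)\chi(\xi)\;\hat\xi\cdot(B-\omega^2)\hat\xi .
$$
This function is smooth and even in $\xi$, and it is quadratic outside a compact set.

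Up to an error $O(\epsilon)$, its Hessian is block diagonal. The blocks are $\omega^2I$ and a rotated copy of $(1-\psi\chi)\omega^2I+\psi\chi B$. We fix $\epsilon$ so small that the spectrum of $\nabla^2U_\kappa$ stays in a compact subset of $(a,A)$.

### 5.2 Prescribing the motion

Take $\kappa=K$. If $U$ is even in $\xi$, two agents of mass $\frac12$ at $(X,\pm\xi)$ solve (1) exactly when
$$
\ddot X=-\nabla_XU,\qquad\ddot\xi+\phi(2|\xi|)\dot\xi=-\nabla_\xi U.\tag{15}
$$
Suppose $U=W(r,\hat\xi_1,\hat\xi_2)$ with $r=|X|$. We look for solutions $X=re^{i\omega t}$, $\xi=se^{i\omega t}$ with $r,s>0$. Put $\varphi=\phi(2s)$. Then (15) becomes
$$
\begin{aligned}
\ddot r-\omega^2r&=-W_r,&2\omega r\dot r&=sW_2,\\
\ddot s+\varphi\dot s-\omega^2s&=-W_1,&\qquad\omega(2\dot s+\varphi s)&=-W_2,
\end{aligned}\tag{16}
$$
where $W_j=\partial W/\partial\hat\xi_j$ and all derivatives are evaluated at $(r,s,0)$.

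Let $s=s(r)$ be any smooth function that is positive on $(1,2)$, zero elsewhere, and small in $C^4$. On $[\frac14,4]$ define
$$
u=-\frac{\varphi s^2}{2(r+ss')},\qquad j=-\frac{\varphi ss'}{2(r+ss')} .
$$
Let $r(t)$ solve $\dot r=u(r)$ with $r(0)=3/2$. As $t$ runs over $\mathbb R$, $r(t)$ decreases from $2$ to $1$. Along this curve,
$$
\dot s=js,\qquad\ddot s=(j^2+uj')s,\qquad2r\dot r+2s\dot s+\varphi s^2=0.\tag{17}
$$
Define functions of $r$ by
$$
\gamma_1=-(j^2+uj'+\varphi j),\qquad\gamma_2=\omega(K-\varphi-2j),\qquad\gamma_0=-\int_1^r\big(uu'+\tfrac12\gamma_1's^2\big),
$$
and set
$$
U=U_K+\psi\chi\,\big(\gamma_0+\tfrac12\gamma_1\hat\xi_1^2+\gamma_2\hat\xi_1\hat\xi_2\big).
$$
This $U$ is smooth and even in $\xi$. As $\|s\|_{C^4}\to0$, each $\gamma_i$ tends to $0$ in $C^2$. So for small $\|s\|_{C^4}$ we have $aI\le\nabla^2U\le AI$, and $\psi\chi=1$ near the curve. On the curve,
$$
W_r=\omega^2r-uu',\qquad W_1=(\omega^2+\gamma_1)s,\qquad W_2=-\omega(\varphi+2j)s .
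$$
By (17), all four equations (16) hold. For this solution $V=(1+\omega^2+j^2)s^2$, so $V\to0$ as $t\to-\infty$.

### 5.3 Choosing the profile

Let $r_n=1+2^{-n}$. For $n\ge1$ choose a nondegenerate closed interval $I_n\subset(r_n,r_{n-1})$, and a function $0\le\beta_n\in C_c^\infty((r_n,r_{n-1}))$ equal to $1$ on $I_n$. Fix a smooth $s_0\ge0$, small in $C^4$, that is positive exactly on $(1,2)\setminus\bigcup_nI_n$. Put
$$
s=s_0+\sum_n\tau_n\beta_n .
$$
If each $\tau_n>0$ is sufficiently small, $s$ satisfies the requirements of §5.2.

On $I_n$ we have $|u|\le K\tau_n^2$. So for $n\ge2$, the time $t_n$ at which $r=r_n$ satisfies $t_n\ge|I_n|/(K\tau_n^2)$. On the other hand $V(t_n)\ge s_0(r_n)^2$, a positive number independent of all the $\tau$'s. Choosing $\tau_n$ small enough, we get $t_n\ge n$ and $V(t_n)\ge n\varpi(t_n)$. ∎

## 6. Optimality of the rate: proof of Theorem 3(b)

The kernel is Lipschitz and $K>K_*>\inf\phi$. So there is a point of differentiability $r_*>0$ with
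$$
\kappa:=\phi(r_*)<K_*,\qquad\nu:=-r_*\phi'(r_*)>0 .
$$
Let $U(x)=\ell^2U_\kappa(x/\ell)$, where $\ell\ge1$ will be chosen large. Then
$$
aI\le\nabla^2U\le AI,\qquad|\nabla^3U|\le C/\ell,\qquad\nabla U(X,0)=\omega^2(X,0).
$$
Most of the mass will stay near the orbit $\Gamma(t)=(\ell e^{i\omega t},0)$.

**Step 1: a saddle.** In (14), drop $\varrho$ and replace $\bar H$ by $\nabla^2U(\Gamma(t))$. For $\hat y=e^{-i\omega t}y$ this gives
$$
\ddot{\hat y}+2i\omega\dot{\hat y}+\phi(|\hat y|)\big(\dot{\hat y}+i\omega\hat y\big)+\operatorname{diag}(0,B-\omega^2)\,\hat y=0.\tag{18}
$$
We regard (18) as an autonomous first-order system for $\hat\zeta=e^{-i\omega t}\zeta\in\mathbb R^8$. It does not depend on $\ell$, and $\hat y=(0,r_*)$ is an equilibrium.

The linearization at this equilibrium splits into two blocks. The eigenvalues of the $X$-block are the roots of $z^2+\kappa z+\omega^2$ shifted by $\pm i\omega$, so they have negative real part. The $\xi$-block has characteristic polynomial
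$$
\det\begin{pmatrix}z^2+\kappa z&-2\omega(z+\kappa)\\\omega(2z-\nu)&z^2+\kappa z+\kappa^2\end{pmatrix}
=(z+\kappa)\big(z^3+\kappa z^2+(\kappa^2+4\omega^2)z-2\omega^2\nu\big).
$$
The cubic has positive derivative on $\mathbb R$ and is negative at $0$. It therefore has one real root $z_+>0$, and two complex roots with real part $-(\kappa+z_+)/2$. So the equilibrium is hyperbolic, with exactly one unstable direction.

Choose affine coordinates $(\mathsf u,\mathsf s)\in\mathbb R\times\mathbb R^7$ for $\hat\zeta$, centred at the equilibrium, in which the linearized flow satisfies $\dot{\mathsf u}=z_+\mathsf u$ and $\mathsf s\cdot\dot{\mathsf s}\le-c|\mathsf s|^2$. For small $\sigma$, the box $N=\{|\mathsf u|\le\sigma,\ |\mathsf s|\le\sigma\}$ does not contain $\hat\zeta=0$, and (18) satisfies
$$
\mathsf u\dot{\mathsf u}>0\ \text{ on }N\cap\{|\mathsf u|\ge\sigma/4\},\qquad\mathsf s\cdot\dot{\mathsf s}<0\ \text{ on }N\cap\{|\mathsf s|=\sigma\}.\tag{19}
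$$
By compactness, (19) persists under all sufficiently small time-dependent perturbations of the vector field.

**Step 2: a light pair cannot always be absorbed cheaply.** Let $\Sigma=\{|\mathsf u|\le\sigma/2,\ \mathsf s=0\}$ and $P_0=(\Gamma(0),\dot\Gamma(0))$. Let $\mathcal B$ be a closed ball centred at $P_0$ that contains $P_0+\Sigma$, with radius independent of $\ell$. Let $S$ be the reflection $(\xi,\dot\xi)\mapsto(-\xi,-\dot\xi)$ of phase space.

A *configuration* $\mathcal C$ consists of one agent of mass greater than $1/2$ starting at $P_0$, and finitely many pairs. The two agents of a pair have equal positive masses and start at points $P,SP\in\mathcal B$. By uniqueness the solution is $S$-symmetric, so $x_c=(X_c,0)$. Put
$$
J(\mathcal C)=\int_0^\infty V\,dt .
$$
Let $\mathcal C(m,P)$ be obtained by moving mass $2m$ from the heavy agent to a new pair at $P,SP$. We always take $m>0$ small enough that the heavy mass stays above $1/2$.

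*Claim. There are $\ell\ge1$ and $J_*\in(0,1]$ such that, for all $\mathcal C$ and $m$, some $P\in\mathcal B$ has $J(\mathcal C(m,P))>J_*$.*

Suppose that $J(\mathcal C(m,P))\le J_*$ for all $P\in P_0+\Sigma$. The constants in this step are independent of $\ell,\mathcal C,m,P$. By (3), $\sup_tV\le CJ_*$. By Taylor's formula, whose linear term has mean zero,
$$
|\ddot x_c+\omega^2x_c|=\Big|\int\big(\nabla U(x)-\nabla U(x_c)\big)d\mu\Big|\le CV/\ell .
$$
Duhamel's formula then gives $\sup_t|x_c-\Gamma|\le C$.

So, while the agent starting at $P$ has $\hat\zeta\in N$, its equation (14) differs from (18) by at most $C(\sqrt{J_*}+\ell^{-1})$. Also, its initial value $\zeta(0)$ differs from $P-P_0\in\Sigma$ by the initial $\zeta$ of the heavy agent, which has size at most $\sqrt{2V(0)}$.

Take $\ell$ large and $J_*$ small. Then this agent obeys (19) and starts in the interior of $N$. For the two endpoints of $\Sigma$, it starts with $\mathsf u>\sigma/4$ and $\mathsf u<-\sigma/4$ respectively.

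The agent has positive mass, so $\zeta\to0$ by Theorem 1, and it must leave $N$. By (19), it first reaches $\partial N$ on one of the faces $\mathsf u=\pm\sigma$, with $|\mathsf s|<\sigma$, and crosses that face transversally. The two alternatives split the segment $P_0+\Sigma$ into disjoint relatively open sets, each containing an endpoint. This contradicts connectedness and proves the claim. We now fix $\ell$ and $J_*$.

**Step 3: a pair of mass $m$ can stay away until time $c/m$.** Theorem 2 holds uniformly over all configurations. So $|\zeta|\le C$ and $V\le C/t$, and an agent of mass at least $\bar m$ has $|\zeta|^2\le C/(\bar mt)$. Together with Lemma 6, this has two consequences.

- For fixed $\mathcal C$ and $m$, $V$ decays exponentially, uniformly in $P\in\mathcal B$. Hence $P\mapsto J(\mathcal C(m,P))$ is continuous.
- There is $t_0$, independent of $m$ and $P$, after which $\sqrt V\le\theta$ and all the old agents have $|\zeta|\le\theta$. The old agents then approach each other exponentially. Hence
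$$V(t)\le C(e^{-\lambda t}+m),\tag{20}$$
with $C$ depending on $\mathcal C$ but not on $m$ or $P$.

Suppose $J(\mathcal C)<J_*$, and put $\delta=(J_*-J(\mathcal C))/2$. We have $J(\mathcal C(m,P_0))=J(\mathcal C)$. By the claim and the intermediate value theorem, there is $P=P(m)\in\mathcal B$ with
$$
J(\mathcal C(m,P))=J(\mathcal C)+\delta<J_*.\tag{21}
$$

Fix $t_1\ge t_0$. Let $T\ge t_1$ be the least time such that the two new agents satisfy $|\zeta|\le\theta$ on $[T,\infty)$. By symmetry, they have the same $|\zeta|$. After time $T$, Lemma 6 applies to all pairs, so $\int_T^\infty V\le CV(T)$. With (20), this gives
$$
\int_{t_1}^\infty V\,dt\le Ce^{-\lambda t_1}+Cm(T+1).
$$
Choose $t_1$ so that the first term is at most $\delta/4$.

We use the following consequence of Gronwall's inequality. Changing the masses by $O(m)$ in total variation, with fixed initial points in $\mathcal B$, changes all trajectories by $O(m)$ on any fixed time interval. Here an absent agent is treated as having mass zero. So for small $m$,
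$$
\int_0^{t_1}V\,dt\le J(\mathcal C)+\delta/4 .
$$
Now (21) forces $Cm(T+1)\ge\delta/2$. For all small $m$ we conclude that $T>t_1$ and
$$
mT\ge c>0,\qquad|\zeta_{\rm new}(T)|=\theta,\tag{22}
$$
with $c$ independent of $m$.

**Step 4: iteration.** Start with the single agent at $P_0$, for which $J=0$. At stage $n$, add a pair as in Step 3, with masses $m_n\le8^{-n}$. Let $T_n$ be the time in (22), and let $\zeta_n$ belong to one of the two new agents. By (22), we can take $m_n$ so small that
$$
T_n\ge n,\qquad m_nT_n\ge n\varpi(T_n).
$$
We also take $m_n$ so small that the finitely many strict inequalities $|\zeta_i(T_i)|>\theta/2$, $i<n$, persist. By (21), $J<J_*$ at every stage. The heavy mass stays above $5/7$, so the construction continues indefinitely.

The mass distributions converge in total variation. Hence the solutions converge, uniformly on bounded time intervals, to a solution with countably many agents of positive mass and data in $\mathcal B$. This solution satisfies $|\zeta_n(T_n)|\ge\theta/2$ for every $n$. Therefore
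$$
\Delta(T_n)\ge\frac\theta2,\qquad T_nV(T_n)\ge\frac{\theta^2}4\,m_nT_n\ge\frac{\theta^2}4\,n\,\varpi(T_n).\qquad∎
$$
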